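\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\rd}{\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\tmix}{t_{\rm mix}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cut}{cut}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Polynomial Mixing of the Gibbs Sampler for $\beta$-Ensembles with General Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the single-particle Gibbs sampler of a $\beta$-ensemble on the line mixes in polynomial time for every $\beta>0$ and every locally H\"older continuous confining potential. The potential need not be convex, and nothing is assumed about its equilibrium measure. We also obtain polynomial relaxation times for one-dimensional lattice gases with convex repulsion, at any temperature and in any external field. For $N$ particles and an arbitrary reference measure, the relaxation time of the $\beta$-ensemble is at most $\exp(C(1+\beta)\log^2N)$, and this is sharp for $\beta\ge C\log N$. The proofs route canonical paths along a coupling in which two copies of the gas interlace.
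\end{abstract}

{\bf AMS Subject Classification (2020):} 60B20, 60J10, 65C05, 82C20

\medskip

{\it Keywords:} $\beta$-ensembles, Gibbs sampler, spectral gap, interlacing, total positivity.

\section{Introduction and main results}

Given $N\ge2$, $\beta>0$ and a positive measure $w$ on $\R$, the $\beta$-ensemble is the probability measure
\begin{equation}\label{ens}
\mu(\rd\lambda)=\frac1Z\prod_{1\le i<j\le N}|\lambda_i-\lambda_j|^\beta\prod_{k=1}^Nw(\rd\lambda_k).
\end{equation}
Throughout, $w$ has at least $N$ points in its support and $\int(1+|t|)^{\beta(N-1)}w(\rd t)<\infty$. The standard choice is $w(\rd t)=e^{-N\beta V(t)/2}\rd t$ for a potential $V$. For $\beta=1,2,4$ it gives the eigenvalue law of an invariant matrix ensemble, and for general $\beta$ it describes a log-gas at inverse temperature $\beta$.

The sampling problem asks whether $\mu$ can be simulated in time polynomial in $N$ for all $\beta$ and $V$. The known answers rely on special structure. The Hermite, Laguerre and Jacobi weights have tridiagonal models \cite{DE,KN}. The classical values of $\beta$ have determinantal or Pfaffian formulas, and for $\beta=2$ there is the exact sampler of \cite{HKPV}. If $V$ is convex, then the law of the ordered particles is log-concave and general algorithms apply \cite{LV}. For $\beta\le2$, the theory of log-concave polynomials \cite{ALOV} shows that the Gibbs sampler defined below has relaxation time at most $N$ for every finitely supported $w$. That theory treats powers of arbitrary determinants, and in this generality approximate counting is NP-hard for large exponents \cite{Ohs}.

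For general $\beta>2$ and non-convex $V$ we know of no earlier sampler with a polynomial guarantee, even for a quartic double well. Hamiltonian Monte Carlo was studied numerically in \cite{CF}. Gautier, Bardenet and Valko \cite{GBV} ran a Gibbs sampler on the entries of a Jacobi matrix, and found numerical support for the fast mixing of that chain conjectured in \cite{KRV}.

We solve the sampling problem with the most elementary chain, which acts on the particles themselves. One step of the {\it Gibbs sampler} removes a uniformly chosen particle and reinserts it according to its conditional law given the other $N-1$. We regard it as a chain on unordered configurations. For symmetric $f\in L^2(\mu)$, its Dirichlet form is
\[
\cE(f)=\E_\mu\Var_\mu(f\mid\lambda_1,\dots,\lambda_{N-1}).
\]
The relaxation time $\trel$ is the best constant in $\Var_\mu f\le\trel\,\cE(f)$. The mixing time $\tmix$ is the first time at which the total variation distance to $\mu$ is at most $1/4$ from every initial configuration. After $k\tmix$ steps this distance is at most $2^{-k}$.

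\begin{theorem}[Polynomial mixing]\label{thm:main}
Let $\beta>0$. Let $V$ be locally H\"older continuous with exponent $\theta\in(0,1]$, and assume that $V(t)\ge(2+\varepsilon)\log|t|$ for some $\varepsilon>0$ and all large $|t|$. Then there is $C=C(\beta,V)$ such that, for $w(\rd t)=e^{-N\beta V(t)/2}\rd t$ and $N\ge C$,
\[
\tmix\le CN^{8+(2+1/\theta)(1+\beta)}\log N .
\]
In particular, $\tmix\le CN^{3\beta+11}\log N$ for every confining polynomial.
\end{theorem}

The proof also gives a sampling algorithm with polynomial expected cost; see the end of Section \ref{sec:convex}.

On a lattice the potential may be arbitrary, and the logarithm may be replaced by any convex repulsion. Let $u:(0,\infty)\to[0,\infty)$ be convex and nonincreasing. Given sites $t_1<\dots<t_M$ and real numbers $v_1,\dots,v_M$, set
\begin{equation}\label{gas}
\mu(\eta)=\frac1Z\exp\Big(-\sum_{i<j}u(t_j-t_i)\eta_i\eta_j+\sum_iv_i\eta_i\Big),\qquad\eta\in\{0,1\}^M.
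\end{equation}
The Glauber dynamics resamples one uniformly chosen variable $\eta_i$ at each step.

\begin{theorem}[Lattice gases]\label{thm:lattice}
Assume that $t_{i+1}-t_i\ge1$ for all $i$. For any $v$, the Glauber dynamics of \eqref{gas} satisfies $\trel\le16M^4e^{u(1)}$. The Gibbs sampler of \eqref{gas} conditioned to have $N$ particles satisfies $\trel\le16N^4e^{u(1)}$.
\end{theorem}

Taking $u(r)=\beta\log_+(M/r)$ gives $\trel\le16N^4M^\beta$ for \eqref{ens} with any $w$ on $\{1,\dots,M\}$. Taking $u(r)=\beta r^{-s}$ gives the long-range antiferromagnetic chain of \cite{Hub,BB} in an arbitrary field, for every $s>0$. The usual cut-width bound \cite{BKMP} is polynomial for this chain only when $s\ge2$.

Our next result needs no assumption on $w$. Let $T(N,\beta)$ be the supremum of $\trel$ over all ensembles \eqref{ens}.

\begin{theorem}[Arbitrary weights]\label{thm:all}
There is an absolute constant $C$ such that, for all $N\ge2$ and $\beta>0$,
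\[
T(N,\beta)\le\exp\big(C(1+\beta)\log^2N\big).
\]
The same bound holds for the relaxation time of the Gibbs sampler of $\mu(\eta)\propto\Delta_\eta^\beta$, whenever the $\Delta_\eta$ are the maximal minors of an $N\times M$ matrix and are all positive.
\end{theorem}

The bound $\trel\le N$ known for $\beta\le2$ fails at low temperature, and the square of the logarithm cannot be removed from Theorem \ref{thm:all}.

\begin{theorem}[Lower bounds]\label{thm:lower}
(i) For every $\beta\ge8$ there is $c_\beta>0$ such that $T(N,\beta)\ge c_\beta N^{(\beta-4)/16}$.

(ii) There are absolute constants $c,C>0$ such that $T(N,\beta)\ge\exp(c\beta\log^2N)$ whenever $N\ge C$ and $\beta\ge C\log N$.
\end{theorem}

We have not optimized the exponents. We do not know whether $T(N,\beta)$ is polynomial in $N$ for every fixed $\beta$.

The upper bounds are proved in two steps.

\medskip\noindent
{\it Step 1. Interlacing.} The laws of the gas given that a site is occupied, and given that it is empty, can be coupled site by site so that the two configurations interlace.

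\medskip\noindent
{\it Step 2. Paths between interlacing configurations.} One configuration is turned into the other by moving one particle at a time. Every intermediate configuration has a density of controlled $L^2(\mu)$ norm.

\medskip

Several ingredients come from earlier work. Decomposing the variance by revealing one site at a time is the martingale method of Lu and Yau \cite{LY}. Comparing an intermediate configuration with its complement is the encoding of Jerrum and Sinclair \cite{JS}. Routing paths along a coupling of two conditional laws goes back to \cite{FM}, and was developed for matchings under the names of transport flows and coupled flows in \cite{CFJ,CVY}. What we add is the interlacing coupling, together with Lemma \ref{lem:hybrid}, which makes the encoding available for any coupling built site by site.

Section \ref{sec:prelim} collects preliminaries. In Section \ref{sec:coupling} we carry out the two steps and obtain a general Poincar\'e inequality. Theorems \ref{thm:main} and \ref{thm:lattice} are deduced from it in Section \ref{sec:convex}, and Theorem \ref{thm:all} in Section \ref{sec:tp}. Section \ref{sec:lower} contains the lower bounds.

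\section{Preliminary results}\label{sec:prelim}

\subsection{The discrete dynamics}

We treat the two discrete chains together. Let $\Omega$ be either the set of $\eta\in\{0,1\}^M$ with exactly $N$ ones, or all of $\{0,1\}^M$, in which case we put $N=M$. Let $\mu$ be a probability measure on $\{0,1\}^M$ with support $\Omega$. We identify a configuration with its set of occupied sites.

In the first case, a {\it block} consists of all configurations containing a given set of $N-1$ sites. In the second, it consists of two configurations that differ at one site. Every configuration lies in $N$ blocks. The chain chooses one of them uniformly and resamples from $\mu$ conditioned on it. Two configurations in a common block are called {\it neighbours}.

For $f:\Omega\to\R$, define $g\ge0$ by $g(\eta)^2=\sum_{B\ni\eta}(f(\eta)-\mu(f\mid B))^2$, where $B$ runs over blocks. Then
\begin{equation}\label{grad}
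\mu(g^2)=N\cE(f),\qquad |f(\eta)-f(\eta')|\le g(\eta)+g(\eta')\quad\text{for neighbours }\eta,\eta'.
\end{equation}

\subsection{Passage to the continuum}

\begin{lemma}\label{lem:limit}
Write $\tilde w=(1+|t|)^{\beta(N-1)}w$. If $\tilde w_n\to\tilde w$ weakly, then $\trel(w)\le\liminf_n\trel(w_n)$.
\end{lemma}

\begin{proof}
We have $\mu=Z^{-1}\rho\,\tilde w^{\otimes N}$, where $0\le\rho\le1$ is continuous and does not depend on $w$. Let $f$ be bounded, continuous and symmetric. Then $Z$ and $\Var_\mu f$ converge along the sequence. For $S\in\R^{N-1}$ put $a_k(S)=\int f(S,t)^k\rho(S,t)\tilde w(\rd t)$, so that
\[
\cE(f)=\frac1Z\int\Big(a_2-\frac{a_1^2}{a_0}\Big)\rd\tilde w^{\otimes(N-1)}.
\]
The functions $a_k$ are continuous, uniformly bounded, and converge locally uniformly. With the convention $0/0=0$, the quotient $a_1^2/a_0$ is continuous on the cone $|a_1|\le\|f\|_\infty a_0$. Hence $\cE(f)$ converges too. Such $f$ are dense among symmetric functions in $L^2(\mu)$, and $\cE\le\Var_\mu$, so the lemma follows.
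\end{proof}

\subsection{Weighted polynomials}

Let $I$ be a compact interval, let $\ell\ge1$, and let $W:I\to\R$ be continuous with
\begin{equation}\label{osc}
|W(s)-W(t)|\le1\quad\text{whenever }|s-t|\le|I|/\ell .
\end{equation}
We set $\Lambda=N^2\ell$.

\begin{lemma}\label{lem:markov}
Let $Q$ be a real polynomial of degree at most $N$, and let $\varphi=|Q|^\beta e^{-W}$. Every closed interval $I'\subset I$ contains an interval of length $|I'|/(4\Lambda)$ on which $\varphi\ge2^{-\beta}e^{-1}\max_{I'}\varphi$.
\end{lemma}

\begin{proof}
Choose an interval $I''\subset I'$ of length $|I'|/\ell$ containing a point where $\max_{I'}\varphi$ is attained. Markov's inequality gives $|Q'|\le2N^2|I''|^{-1}\max_{I''}|Q|$ on $I''$. Thus $|Q|\ge\frac12\max_{I''}|Q|$ on a subinterval of length $|I''|/(4N^2)$. By \eqref{osc}, $W$ varies by at most $1$ on $I''$.
\end{proof}

\section{The interlacing coupling}\label{sec:coupling}

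\subsection{Outline of the method}

We describe a configuration by its counting function. In these variables any external potential is linear, so it cannot spoil the convexity supplied by the repulsion.

A {\it height function} is a map $h:\{0,\dots,M\}\to\mathbb Z$ whose increments $(\nabla h)_i=h_i-h_{i-1}$ lie in $\{0,1\}$. The value $h_0$ is arbitrary. Height functions are closed under pointwise maximum and minimum. For a configuration $x$ we write $h^x_a=x_1+\dots+x_a$, with $h_0^x=0$.

\begin{definition}
The measure $\mu$ is monotone if, for all height functions $h,h'$,
\begin{equation}\label{mono}
\mu(\nabla(h\vee h'))\,\mu(\nabla(h\wedge h'))\ge\mu(\nabla h)\,\mu(\nabla h').
\end{equation}
\end{definition}

In the terminology of \cite{Mur}, this says that $-\log\mu(\nabla h)$ is L-convex. Since $\nabla(h\vee h')+\nabla(h\wedge h')=\nabla h+\nabla h'$, the condition is unaffected by external fields. If $\nabla h$ and $\nabla h'$ both have $N$ particles, then so do $\nabla(h\vee h')$ and $\nabla(h\wedge h')$. Hence it also survives conditioning on the number of particles.

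\begin{definition}
A pair $(x,y)$ interlaces from the site $c$ if $x_i=y_i$ for $i<c$, $x_c=1$, $y_c=0$, and $h^x_a-h^y_a\in\{0,1\}$ for all $a$. Number the sites at which $x$ and $y$ disagree by $1,2,\dots$ from left to right. For a set $A$ of positive integers, the hybrid $z^A$ equals $x$ at the disagreements whose number is in $A$, and equals $y$ at all other sites. Its complement is $\bar z^A=x+y-z^A$.
\end{definition}

For an interlacing pair, the odd disagreements are particles of $x$ and the even ones are particles of $y$. The canonical path method asks for an inequality of the form $\mu(x)\mu(y)\le K\mu(z)\mu(\bar z)$ along paths between all pairs. The next proposition asks for it only between interlacing pairs.

\begin{proposition}\label{prop:main}
Let $\mu$ be monotone, let $K\ge1$, and let $\cA$ be a nonempty finite family of sets of positive integers, each containing $1$. For each site $c$, let $K_c\ge0$ be a function on $\{0,1\}^M$ with $\mu(K_c\mid\eta_1,\dots,\eta_c)\le K$.

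Suppose that for every pair $(x,y)\in\Omega^2$ interlacing from $c$ there are distinct $A_1,\dots,A_m\in\cA$ such that $y,z^{A_1},\dots,z^{A_m}=x$ is a path of neighbours in $\Omega$ and
\begin{equation}\label{four}
\mu(x)\mu(y)\le K_c(\bar z^A)\,\mu(z^A)\,\mu(\bar z^A)
\end{equation}
for $A=A_1,\dots,A_m$. Then $\trel\le16N^2|\cA|^2K$.
\end{proposition}

\subsection{Construction of the coupling}

Fix a site $c$ and a value $\xi$ of $\eta_{<c}=(\eta_1,\dots,\eta_{c-1})$ such that
\begin{equation}\label{nondeg}
\mu(\eta_{<c}=\xi)>0,\qquad 0<p:=\mu(\eta_c=1\mid\eta_{<c}=\xi)<1.
\end{equation}
Let $\pi^1$ and $\pi^0$ denote $\mu$ conditioned on $\eta_{<c}=\xi$ and on $\eta_c=1$ or $\eta_c=0$, respectively. Start from $x_{\le c}=(\xi,1)$ and $y_{\le c}=(\xi,0)$. For $i=c+1,\dots,M$, take an independent uniform variable $\omega_i\in(0,1)$ and set
\[
x_i=\mathbf 1\{\omega_i\le\mu(\eta_i=1\mid\eta_{<i}=x_{<i})\},\qquad
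y_i=\mathbf 1\{\omega_i\le\mu(\eta_i=1\mid\eta_{<i}=y_{<i})\}.
\]
The law $\gamma$ of $(x,y)$ is a coupling of $\pi^1$ and $\pi^0$.

\begin{lemma}\label{lem:interlace}
If $\mu$ is monotone, then $(x,y)$ interlaces from $c$ almost surely.
\end{lemma}

\begin{proof}
Let $h\ge h'$ be height functions on $\{0,\dots,i-1\}$ with $h_{i-1}=h'_{i-1}$, whose increments have positive probability. We claim that
\begin{equation}\label{compare}
\mu(\eta_i=1\mid\eta_{<i}=\nabla h)\ge\mu(\eta_i=1\mid\eta_{<i}=\nabla h').
\end{equation}
For $j=0,1$, let $\mathcal U_j$ be the set of height functions on $\{0,\dots,M\}$ that extend $h$ and have $i$-th increment $j$. Define $\mathcal U'_j$ in the same way from $h'$. The maximum of an element of $\mathcal U_0$ and an element of $\mathcal U_1'$ lies in $\mathcal U_1$, and their minimum lies in $\mathcal U_0'$. Put $F(\mathcal U)=\sum_{k\in\mathcal U}\mu(\nabla k)$. By \eqref{mono} and the four functions theorem \cite{AD},
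\[
F(\mathcal U_0)F(\mathcal U_1')\le F(\mathcal U_1)F(\mathcal U_0'),
\]
which is \eqref{compare}.

Let $D=h^x-h^y$, and suppose that $D_a\in\{0,1\}$ for all $a<i$, where $i>c$. If $D_{i-1}=0$, apply \eqref{compare} to $h^x\ge h^y$ to get $x_i\ge y_i$. If $D_{i-1}=1$, apply it to $h^y+1\ge h^x$ to get $y_i\ge x_i$. In both cases $D_i\in\{0,1\}$.
\end{proof}

\subsection{The law of a hybrid}

\begin{lemma}\label{lem:hybrid}
Fix a set $A$ containing $1$, and let $G_A$ be the event that \eqref{four} holds. For every $g\ge0$,
\[
\E_\gamma\big[\mathbf 1_{G_A}\,g(z^A)\big]\le\pi^1(g^2)^{1/2}\,\pi^0(K_c)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $z=z^A$ and $\bar z=\bar z^A$. The pairs $(x,y)$ and $(z,\bar z)$ have the same disagreements, so $(x_{<i},y_{<i})$ and $(z_{<i},\bar z_{<i})$ determine each other. If there are $j-1$ disagreements before the site $i$, then $(z_i,\bar z_i)$ equals $(x_i,y_i)$ when $j\in A$ and $(y_i,x_i)$ otherwise. Which of these two rules applies is therefore decided by the past.

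On the support of $\gamma$, define for $i>c$ the conditional probabilities
\[
b_i=\gamma(\bar z_i\mid z_{\le i},\bar z_{<i}),\qquad\bar b_i=\gamma(z_i\mid z_{<i},\bar z_{\le i}),
\]
and put $b=\prod_{i>c}b_i$ and $\bar b=\prod_{i>c}\bar b_i$. Factor the conditional law of $(z_i,\bar z_i)$ in both orders and multiply the two expressions. This gives
\[
\gamma(x_i,y_i\mid x_{<i},y_{<i})^2=\mu(x_i\mid x_{<i})\,\mu(y_i\mid y_{<i})\,b_i\bar b_i ,
\]
and hence $\gamma(x,y)^2=\pi^1(x)\pi^0(y)\,b\bar b$. Since $1\in A$, we have $z_{\le c}=(\xi,1)$ and $\bar z_{\le c}=(\xi,0)$. On $G_A$ it follows that
\[
\gamma(x,y)\le\big(\pi^1(z)\,b\big)^{1/2}\big(K_c(\bar z)\pi^0(\bar z)\,\bar b\big)^{1/2}.
\]
For fixed $z$ we have $\sum_{\bar z}b\le1$, as one sees by summing over $\bar z_M,\bar z_{M-1},\dots$ in turn. Similarly, $\sum_z\bar b\le1$ for fixed $\bar z$. Multiply the last display by $g(z)$, sum over $G_A$, and apply the Cauchy--Schwarz inequality.
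\end{proof}

\subsection{The Poincar\'e inequality}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $f$ and $g$ be as in \eqref{grad}. By Lemma \ref{lem:interlace} and the assumption on paths, $\gamma$-almost surely
\[
|f(x)-f(y)|\le g(y)+2\sum_{A\in\cA}\mathbf 1_{G_A}\,g(z^A).
\]
Taking expectations and using Lemma \ref{lem:hybrid}, we obtain
\begin{equation}\label{onestep}
|\pi^1(f)-\pi^0(f)|\le\pi^0(g)+2|\cA|K^{1/2}\,\pi^1(g^2)^{1/2}.
\end{equation}
For a function $a$ of the pairs $(c,\xi)$ satisfying \eqref{nondeg}, set
\[
\|a\|^2=\sum_{c,\xi}\mu(\eta_{<c}=\xi)\,p(1-p)\,a(c,\xi)^2 .
\]
Orthogonality of martingale increments gives $\Var_\mu\phi=\|\pi^1(\phi)-\pi^0(\phi)\|^2$ for every function $\phi$. Moreover,
\[
\|\pi^1(g)\|^2\le\|\pi^1(g^2)^{1/2}\|^2\le\sum_c\mu(\eta_cg^2)\le N\mu(g^2).
\]
The variance identity for $\phi=g$ now yields
\[
\|\pi^0(g)\|\le\|\pi^1(g)\|+(\Var_\mu g)^{1/2}\le2(N\mu(g^2))^{1/2}.
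\]
Taking norms in \eqref{onestep}, we conclude that $\Var_\mu f\le16|\cA|^2KN\mu(g^2)=16N^2|\cA|^2K\,\cE(f)$.
\end{proof}

\section{Convex repulsion}\label{sec:convex}

\subsection{Lattice gases}

Put $U_{ij}=u(t_j-t_i)$ for $1\le i<j\le M$, and $U_{ij}=0$ if $i=0$, $j=M+1$ or $i=j$. For $0\le a<b\le M$ let
\[
J_{ab}=U_{a+1,b}+U_{a,b+1}-U_{a,b}-U_{a+1,b+1}.
\]
Then $J_{ab}\ge0$ whenever $b\ge a+2$. This follows from convexity of $u$ if $a>0$ and $b<M$, from $u\ge0$ if $(a,b)=(0,M)$, and from monotonicity of $u$ in the other cases. By telescoping, $U_{ij}=\sum_{a<i,\;b\ge j}J_{ab}$ for $1\le i\le j\le M$. Consequently, for any real $h_0,\dots,h_M$,
\begin{equation}\label{quad}
\sum_{i<j}U_{ij}(\nabla h)_i(\nabla h)_j=\frac12\sum_{a<b}J_{ab}(h_b-h_a)^2 .
\end{equation}

\begin{lemma}\label{lem:convex}
The measure \eqref{gas} is monotone. Let $(x,y)$ be an interlacing pair, and let $k<l$ be two consecutive sites of disagreement. If $z=(x_{\le k},y_{>k})$ and $\bar z=(y_{\le k},x_{>k})$, then
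\begin{equation}\label{cutbound}
\log\frac{\mu(x)\mu(y)}{\mu(z)\mu(\bar z)}=-\sum_{i\le k<j}U_{ij}(x_i-y_i)(x_j-y_j)\le U_{kl}.
\end{equation}
\end{lemma}

\begin{proof}
For a height function, the terms with $b=a+1$ in \eqref{quad} are linear in $\nabla h$, so they act as an external field. The other terms are nonnegative multiples of the submodular functions $(h_b-h_a)^2$. This proves \eqref{mono}.

The equality in \eqref{cutbound} holds because all terms not crossing the cut cancel. With $D=h^x-h^y$, the middle expression equals
\[
\sum_{a<k<b}J_{ab}(D_a-D_k)(D_b-D_k).
\]
The product of the two brackets is at most $1$, and it vanishes if $b<l$. The sum is therefore at most $\sum_{a<k,\;b\ge l}J_{ab}=U_{kl}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
For the Glauber dynamics, let $\cA$ consist of the sets $\{1,\dots,j\}$ with $1\le j\le M$. For the Gibbs sampler, use the sets $\{1,\dots,2j\}$ with $1\le j\le N$. The corresponding hybrids correct the disagreements from left to right and form a path of neighbours. The last hybrid is $x$, with complement $y$, and Lemma \ref{lem:convex} applies to all the others. Thus Proposition \ref{prop:main} applies with $K_c=K=e^{u(1)}$.
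\end{proof}

\subsection{Log-gases on an interval}

The bound $16N^4M^\beta$ diverges as the lattice is refined. However, \eqref{cutbound} is large only when $\bar z$ has two close particles, and the repulsion makes this unlikely.

\begin{proposition}\label{prop:interval}
Let $w=e^{-W(t)}\rd t$ on $I$, where $W$ is continuous and satisfies \eqref{osc}. Then $\trel\le C_\beta N^6\Lambda^{1+\beta}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:limit}, it suffices to treat the weights $e^{-W}$ on $M$ equally spaced points of $I$, uniformly in $M$. After an affine change of variable, $I=[1,M]$ and $t_i=i$. The ensemble is then \eqref{gas} with $u(r)=\beta\log_+(M/r)$, conditioned to have $N$ particles. We use the same paths as before.

Let $(x,y)$ interlace from $c$, and put $m=M-c$. Along the path, $k$ is an even disagreement and $l$ is the next one. Hence $k,l>c$, and both are particles of $\bar z$. The sum in \eqref{cutbound} involves only sites in $[c,M]$. Since $\sum_{i\le k}(x_i-y_i)=0$, it does not change when a constant is added to $u$. We may therefore estimate it with $\beta\log_+(m/r)$ in place of $u$. This gives \eqref{four} with
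\[
K_c(\eta)=1+\sum_{c<k<l}\eta_k\eta_l\Big(\frac m{l-k}\Big)^\beta .
\]

Condition on $\eta_{\le c}$. We may assume that at least two particles lie to the right of $c$. Label these in uniformly random order, and condition further on all but the first. Let $s$ be the position of the second. The position $t\in\{c+1,\dots,M\}$ of the first has law proportional to $|t-s|^\beta\varphi(t)$, where $\varphi=|Q|^\beta e^{-W}$ and $Q$ is a polynomial of degree $N-2$. We claim that
\begin{equation}\label{pair}
\E\Big(\frac m{|t-s|}\Big)^\beta\le C_\beta\Lambda^{1+\beta}.
\end{equation}
This is clear if $m\le100\Lambda$, since $|t-s|\ge1$. Otherwise let $\varphi_*=\max_{[c+1,M]}\varphi$. Lemma \ref{lem:markov} provides at least $m/(5\Lambda)$ sites at which $\varphi\ge2^{-\beta}e^{-1}\varphi_*$. At least $m/(10\Lambda)$ of them are at distance at least $m/(40\Lambda)$ from $s$. Hence
\[
\sum_{t>c}|t-s|^\beta\varphi(t)\ge c_\beta(m/\Lambda)^{1+\beta}\varphi_*,\qquad m^\beta\sum_{t>c}\varphi(t)\le m^{1+\beta}\varphi_*,
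\]
and \eqref{pair} follows. Proposition \ref{prop:main} now applies with $|\cA|=N$ and $K=C_\beta N^2\Lambda^{1+\beta}$.
\end{proof}

\subsection{Mixing on the line}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W=N\beta V/2$. Whatever the current configuration, the new particle has density proportional to $|P|^\beta e^{-W}$, where $P$ is a polynomial of degree $N-1$. Normalize $\max_{[-1,1]}|P|=1$. Markov's inequality gives $\int_{-1}^1|P|^\beta e^{-W}\ge e^{-CN}$, and Chebyshev's bound gives $|P(t)|\le(2|t|)^N$ for $|t|\ge1$. For large $R$, the new particle thus falls outside $[-R,R]$ with probability at most
\[
e^{CN}\int_{|t|>R}|t|^{-N\beta\varepsilon/2}\,\rd t,
\]
where $C$ does not depend on $R$. Fix $R$ so that this is at most $e^{-N}$ for all large $N$.

Consider the restricted chain, in which each new particle is conditioned to lie in $[-R,R]$. From any initial configuration, it can be coupled to agree with the original chain for $n$ steps with probability at least $1-ne^{-N}$. The ensemble $\mu_R$ on $[-R,R]$ is within $Ne^{-N}$ of $\mu$ in total variation. It therefore suffices to bring the restricted chain within distance $1/5$ of $\mu_R$ in the stated time. On $[-R,R]$, condition \eqref{osc} holds with $\ell=CN^{1/\theta}$, so $\Lambda=CN^{2+1/\theta}$.

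Label the particles and run the restricted chain for $\lceil N\log(20N)\rceil$ steps. With probability at least $19/20$, every label is chosen. Condition on such a sequence of labels. By Lemma \ref{lem:markov}, each new position has density at most $C\Lambda$ given the entire past. Applying this at the last update of each label, we see that the final positions have joint density at most $(C\Lambda)^N$. For the same reason, with probability at least $19/20$ their mutual distances all exceed $c/(N^2\Lambda)$. On configurations with this separation, the density of $\mu_R$ is at least $e^{-CN^2\log N}$.

The law of the unordered configuration is thus within $1/10$ of a probability measure whose density with respect to $\mu_R$ is at most $e^{CN^2\log N}$. The transition operator is an average of orthogonal projections, so it contracts centred symmetric functions in $L^2(\mu_R)$ by the factor $1-1/\trel(\mu_R)$. A further $CN^2(\log N)\,\trel(\mu_R)$ steps are therefore enough, and Proposition \ref{prop:interval} completes the proof.
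\end{proof}

Each step of the restricted chain can be performed exactly by rejection sampling from the uniform law on $[-R,R]$. Indeed, by Lemma \ref{lem:markov}, the function $|P|^\beta e^{-W}$ is bounded by $2^\beta e$ times its maximum on a grid of $O(\Lambda)$ points, and with this envelope a proposal is accepted with probability at least $c/\Lambda$. The expected number of arithmetic operations and function evaluations is therefore polynomial in $N$.

\section{Totally positive minors}\label{sec:tp}

For arbitrary sites, correcting the disagreements from left to right can be too expensive. We choose the order with the help of the following expansion \cite[Theorems 2.1 and 3.1]{Lam}, which builds on \cite{RS}. Given an $N\times M$ matrix with nonnegative maximal minors $\Delta_x$, there are numbers $F_{\tau,S}\ge0$ such that, for all sets $x,y$ of $N$ columns,
\begin{equation}\label{TL}
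\Delta_x\Delta_y=\sum_\tau F_{\tau,\,x\cap y}.
\end{equation}
The sum is over the non-crossing perfect matchings $\tau$ of the symmetric difference of $x$ and $y$ in which every pair joins $x\setminus y$ to $y\setminus x$. We call these matchings compatible with $(x,y)$. A set is {\it $\tau$-closed} if it is a union of pairs of $\tau$.

\begin{lemma}\label{lem:order}
The pairs of a non-crossing perfect matching of $\{1,\dots,2m\}$ can be ordered so that the first pair contains $1$ and every initial union of pairs is a union of at most $3+\log_2m$ intervals.
\end{lemma}

\begin{proof}
Without the condition on the first pair, we prove the bound $1+\log_2m$ by induction. If $1$ is matched to $2m$, list the inner pairs and then $\{1,2m\}$. Otherwise $\{1,\dots,2m\}$ splits into two nonempty closed intervals. List the pairs of the longer one, and then those of the shorter one. The second stage uses at most $1+(1+\log_2(m/2))$ intervals. Finally, moving the pair containing $1$ to the front adds at most two intervals to each union.
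\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $\mu(x)\propto\Delta_x^\beta$. We first verify \eqref{mono}. Let $\nabla h$ and $\nabla h'$ have $N$ particles, put $D=h-h'$, and let $\tau$ be compatible with $(\nabla h,\nabla h')$. If $i<j$ are matched, then the disagreements between them are matched among themselves. Hence $D_i=D_{j-1}$ and $D_{i-1}=D_j$. The same equalities hold for $|D|=h\vee h'-h\wedge h'$, so $\tau$ is compatible with $(\nabla(h\vee h'),\nabla(h\wedge h'))$. The two pairs of configurations have the same intersection, and \eqref{TL} gives \eqref{mono}.

Let $\cA$ be the family of subsets of $\{1,\dots,2N\}$ that contain $1$ and are unions of at most $r=3+\log_2N$ intervals. Then $|\cA|\le(2N)^{2r}$.

Let $(x,y)$ be an interlacing pair, and identify its disagreements with $1,\dots,2m$. A non-crossing perfect matching joins odd numbers to even ones, so all of them are compatible with $(x,y)$. Give them the probabilities $\P(\tau)=F_{\tau,x\cap y}/(\Delta_x\Delta_y)$. If $A\subset\{1,\dots,2m\}$ has equally many odd and even elements, then $\tau$ is compatible with $(z^A,\bar z^A)$ exactly when $A$ is $\tau$-closed. Thus
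\begin{equation}\label{closed}
\Delta_{z^A}\Delta_{\bar z^A}=\P(A\text{ is $\tau$-closed})\,\Delta_x\Delta_y .
\end{equation}
Call $A\in\cA$ rare if $\P(A\text{ is $\tau$-closed})<1/|\cA|$. By a union bound, there is a matching $\tau_0$ for which no rare set is $\tau_0$-closed. Let $A_1,\dots,A_m$ be the initial unions that Lemma \ref{lem:order} gives for $\tau_0$. They belong to $\cA$, none of them is rare, and their hybrids form a path of neighbours from $y$ to $x$. By \eqref{closed}, inequality \eqref{four} holds with $K_c=K=|\cA|^\beta$. Proposition \ref{prop:main} gives
\[
\trel\le16N^2(2N)^{(4+2\beta)(3+\log_2N)}.
\]

If $w=\sum_jw_j\delta_{t_j}$ with $t_1<\dots<t_M$ and $w_j>0$, apply this to the matrix $(w_j^{1/\beta}t_j^{i-1})_{i\le N,\,j\le M}$. Its maximal minors are positive multiples of Vandermonde determinants. Lemma \ref{lem:limit} extends the bound to all $w$.
\end{proof}

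\section{Lower bounds}\label{sec:lower}

\subsection{A Jacobi weight with one atom}

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
In this proof constants depend on $\beta$. Let $n=N-1$ and $w_0=(4-t^2)^{\beta/4-1}\rd t$ on $[-2,2]$. Write $Z_n$ and $\E_n$ for the partition function and the expectation of the $n$-particle ensemble of $w_0$, and let $P(t)=\prod_{j\le n}(t-\lambda_j)$. With $b=\beta/2$, Selberg's integral gives
\[
Z_n=4^{bn^2-n}\prod_{j=0}^{n-1}\frac{\Gamma((j+\frac12)b)^2\,\Gamma(1+(j+1)b)}{\Gamma((n+j)b)\,\Gamma(1+b)}.
\]
By Stirling's formula, $a:=Z_N/(NZ_n)\ge cN^{\beta/2-1}$.

Take $w=w_0+aR^{-\beta n}\delta_R$, and let $f$ be the indicator that $R$ is occupied. Put $Y=\int|P|^\beta\rd w_0$. As $R\to\infty$,
\begin{equation}\label{flow}
\Var_\mu f\to\frac14,\qquad\cE(f)\to\frac1{2N}\,\E_n\frac Y{Y+a}\le\frac{\E_nY^{1/4}}{Na^{1/4}} .
\end{equation}

For the weight $w_0$, the model of Killip and Nenciu \cite[Theorem 1.5 and Proposition 5.3]{KN} takes the following form. Let $\alpha_0,\dots,\alpha_{2n-2}$ be independent, where $\alpha_k$ has density proportional to $(1-\alpha^2)^{s_k-1}$ on $(-1,1)$ and $s_k=\beta(2n-k-1)/4$. Let $\alpha_{2n-1}=-1$, $\Phi_0=1$ and $\Phi_{k+1}(z)=z\Phi_k(z)-\alpha_kz^k\Phi_k(1/z)$. Then $\Phi_{2n}(z)$ has the law of $z^nP(z+1/z)$.

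For $|z|=1$ we have $|\Phi_{k+1}|=|\Phi_k|\,|1-\alpha_k\zeta_k|$, where $|\zeta_k|=1$ and $\zeta_k$ depends only on $z$ and $\alpha_0,\dots,\alpha_{k-1}$. Let $q=\beta/4\ge2$. For $|\zeta|=1$, the quantity $|1-\alpha\zeta|^q$ is a convex function of $\operatorname{Re}\zeta$. For $k\le2n-2$, the variable $\alpha_k$ is symmetric and $\E\alpha_k^{2j}\le(2j-1)!!\,(2s_k)^{-j}$. Hence
\[
\E|1-\alpha_k\zeta|^q\le\E(1+\alpha_k)^q\le\E e^{q\alpha_k}\le e^{q^2/(4s_k)}.
\]
Multiplying these bounds gives $\E_n|P(t)|^q\le CN^{\beta/16}$ for $t\in[-2,2]$. By Bernstein's inequality for $P(2\cos\phi)$, the maximum of $|P|$ on $[-2,2]$ is at most twice its maximum over the points $2\cos(\pi j/(4n))$, $0\le j\le4n$. So $\E_nY^{1/4}\le CN^{1+\beta/16}$, and the right side of \eqref{flow} is at most $CN^{(4-\beta)/16}$.
\end{proof}

\subsection{A hierarchical weight}

Consider a partition of an interval into subintervals, called cells, each coloured $+$ or $-$. For a collection of cells, define
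\[
\cut=\sum_{I\text{ coloured }+}\ \sum_{I'\text{ coloured }-}\frac{|I|\,|I'|}{\operatorname{diam}(I\cup I')^2}.
\]
Recolouring one cell $I$ changes this by at most $2|I|\int_{|I|}^\infty r^{-2}\rd r=2$. The next proof adapts the three-branch argument from graph searching \cite{Par}.

\begin{lemma}\label{lem:cells}
For large $N$ there is a partition into $N-1$ cells, with adjacent lengths within a factor $2$, that has the following property. Every sequence of single recolourings from all $+$ to all $-$ passes through a colouring with $\cut\ge c\log^2N$.
\end{lemma}

\begin{proof}
Let $n=\lfloor N^{1/3}\rfloor$ and $L=\lceil\log N\rceil$. A {\it rod} is an interval divided into $n$ equal cells. Let $G_0$ be a rod of length $1$. Given $G_d$, attach rods of lengths $1,2,4,\dots,2^L$ successively on each side. Place three copies of the result next to each other and rescale by $2^{-L}$. This defines $G_{d+1}$. By induction, $G_d$ has length at most $20$, its end rods have length $1$, adjacent rods have lengths within a factor $2$, and there are at most $3^d(3L+4)$ rods.

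We first show that the following statements hold with $\kappa=c\log N$, for a small $c>0$.

(a) If a rod has $\cut<\kappa$, then at least nine tenths of its cells have one colour, which we call its sign. If the union of two adjacent rods has $\cut<\kappa$, then their signs agree.

(b) If the union of the $2(L+1)$ rods attached to a copy of $G_d$ has $\cut<\kappa$, then all their signs agree.

For (a), suppose that each colour occurs at least $n/10$ times in one rod or in two adjacent rods. Let $2\le j\le n/100$. By averaging, each colour fills at least a fraction $1/25$ of some window of $j$ consecutive cells. Sliding one of these windows to the other, we find a window where both colours do. So at least $cj^2$ pairs of cells of opposite colours have indices at distance at most $j$. A pair at distance $r$ has weight at least $1/(16r^2)\ge c\sum_{j\ge r}j^{-3}$. Summing over $j$ gives $\cut\ge c\log n$, which proves (a).

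For (b), the sign is constant on each side by (a). If the two sides disagreed, then each of the $L+1$ pairs of rods of equal length would contribute at least $(9/10)^2/24^2$ to the cut. This proves (b).

We now construct a function $\sigma_d$ with values $\pm$ on the colourings of $G_d$ with $\cut<(d+1)\kappa$. It will be unchanged by single recolourings within its domain, and equal to the common sign of the rods when $\cut<\kappa$. For $d=0$, take the sign of the rod.

Suppose that $G_{d+1}$ has $\cut<(d+2)\kappa$. Call one of its three copies of $G_d$ critical if that copy has $\cut\ge(d+1)\kappa$. If no copy is critical, let $\sigma_{d+1}$ be the majority of the three values of $\sigma_d$. If a copy is critical, then the cells outside it have $\cut<\kappa$. By (a) and (b), all rods outside it have the same sign. The other two copies therefore have the same value of $\sigma_d$, and we let $\sigma_{d+1}$ be this value.

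A single recolouring affects at most one copy. If that copy is critical before or after the move, then the other two agree and determine $\sigma_{d+1}$ at both times. Otherwise the set of critical copies and the values of $\sigma_d$ do not change. Thus $\sigma_{d+1}$ has the required properties.

It follows that every sequence from all $+$ to all $-$ in $G_d$ reaches $\cut\ge(d+1)\kappa$. Take $d=\lfloor\frac13\log_3N\rfloor$. Then $G_d$ has fewer than $N$ cells, and we complete it by repeating its last cell.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
Let $t_1<\dots<t_{2N-1}$ be the endpoints and midpoints of the cells of Lemma \ref{lem:cells}, and let $t_{2N}=2t_{2N-1}-t_{2N-2}$. Let $w$ give $t_i$ the mass $\prod_{j\ne i}|t_i-t_j|^{-\beta/2}$. Put $s_i=2\eta_i-1$ and $H_a=s_1+\dots+s_a$, so that $H_0=H_{2N}=0$. Let $J$ be defined from $u(r)=\log_+((t_{2N}-t_1)/r)$. By \eqref{quad},
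\[
\mu(\eta)\propto\prod_{i<j}(t_j-t_i)^{\beta s_is_j/4}\propto\exp\Big(-\frac\beta8\sum_{b\ge a+2}J_{ab}(H_b-H_a)^2\Big).
\]
For $1\le a$ and $a+2\le b<2N$ we have $J_{ab}=\int_{t_a}^{t_{a+1}}\int_{t_b}^{t_{b+1}}(t-t')^{-2}\,\rd t\,\rd t'$.

Since $H_b-H_a\equiv b-a$ modulo $2$, the two alternating configurations $\eta^\pm$ minimize every term of the sum, as in Hubbard's description of ground states \cite{Hub}. Writing $\mu(\eta)=\mu(\eta^\pm)e^{-\beta\mathcal D(\eta)}$, we get
\begin{equation}\label{excess}
\mathcal D(\eta)\ge\frac12\sum_{a<b,\ b-a\text{ even}}J_{ab}\,\mathbf 1\{H_a\ne H_b\}.
\end{equation}
Give the cell $[t_{2k-1},t_{2k+1}]$ the colour $s_{2k}=H_{2k}-H_{2k-1}$. The configurations $\eta^\pm$ correspond to the constant colourings. If the cells $k$ and $l$ have different colours, then $H_{2k}\ne H_{2l}$ or $H_{2k-1}\ne H_{2l-1}$. Hence $\mathcal D\ge\cut/8$.

Consecutive gaps between sites are comparable. So each $i\in[2,2N-2]$ with $s_i=s_{i+1}$ contributes $J_{i-1,i+1}/2\ge c$ to \eqref{excess}. For $\beta\ge C\log N$ this gives
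\[
\sum_\eta e^{-\beta\mathcal D(\eta)/2}\le8(1+e^{-c\beta/2})^{2N}\le16 .
\]
Therefore $\mu(\eta^\pm)\ge1/16$, and $\mu(\cut\ge r)\le16e^{-\beta r/16}$ for every $r$.

Let $r=c\log^2N-2$, with $c$ from Lemma \ref{lem:cells}. Let $B$ be the set of configurations that can be reached from $\eta^+$ through neighbours with $\cut<r$. A step of the chain recolours at most two cells, so $\eta^-\notin B$ by Lemma \ref{lem:cells}. Thus $\Var_\mu\mathbf 1_B\ge16^{-2}$. Every step out of $B$ lands in $\{\cut\ge r\}$, so $\cE(\mathbf 1_B)\le16e^{-\beta r/16}$. The ratio of these two bounds proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} R. Ahlswede, D. E. Daykin, An inequality for the weights of two families of sets, their unions and intersections. {\it Z. Wahrsch. Verw. Gebiete} 43 (1978).

\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan, C. Vinzant, Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid. arXiv:1811.01816.

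\bibitem{BB} P. Bak, R. Bruinsma, One-dimensional Ising model and the complete devil's staircase. {\it Phys. Rev. Lett.} 49 (1982).

\bibitem{BKMP} N. Berger, C. Kenyon, E. Mossel, Y. Peres, Glauber dynamics on trees and hyperbolic graphs. {\it Probab. Theory Related Fields} 131 (2005).

\bibitem{CF} D. Chafa\"i, G. Ferr\'e, Simulating Coulomb gases and log-gases with hybrid Monte Carlo algorithms. arXiv:1806.05985.

\bibitem{CFJ} X. Chen, W. Feng, Z. Ju, T. Miao, Y. Yin, X. Zhang, Faster mixing of the Jerrum--Sinclair chain. arXiv:2504.02740.

\bibitem{CVY} X. Chen, E. Vigoda, X. Yang, Faster FPRAS for the permanent via restricted Poincar\'e inequalities and coupled flows. arXiv:2608.26599.

\bibitem{DE} I. Dumitriu, A. Edelman, Matrix models for beta ensembles. {\it J. Math. Phys.} 43 (2002).

\bibitem{FM} T. Feder, M. Mihail, Balanced matroids. {\it Proc. 24th ACM Symposium on Theory of Computing} (1992).

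\bibitem{GBV} G. Gautier, R. Bardenet, M. Valko, Fast sampling from $\beta$-ensembles. arXiv:2003.02344.

\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres, B. Vir\'ag, Determinantal processes and independence. {\it Probab. Surv.} 3 (2006).

\bibitem{Hub} J. Hubbard, Generalized Wigner lattices in one dimension and some applications to tetracyanoquinodimethane (TCNQ) salts. {\it Phys. Rev. B} 17 (1978).

\bibitem{JS} M. Jerrum, A. Sinclair, Approximating the permanent. {\it SIAM J. Comput.} 18 (1989).

\bibitem{KN} R. Killip, I. Nenciu, Matrix models for circular ensembles. {\it Int. Math. Res. Not.} (2004). arXiv:math/0410034.

\bibitem{KRV} M. Krishnapur, B. Rider, B. Vir\'ag, Universality of the stochastic Airy operator. {\it Comm. Pure Appl. Math.} 69 (2016).

\bibitem{Lam} T. Lam, Dimers, webs, and positroids. {\it J. Lond. Math. Soc.} 92 (2015). arXiv:1404.3317.

\bibitem{LV} L. Lov\'asz, S. Vempala, The geometry of logconcave functions and sampling algorithms. {\it Random Structures Algorithms} 30 (2007).

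\bibitem{LY} S. L. Lu, H.-T. Yau, Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics. {\it Comm. Math. Phys.} 156 (1993).

\bibitem{Mur} K. Murota, {\it Discrete Convex Analysis}. SIAM, 2003.

\bibitem{Ohs} N. Ohsaka, Some inapproximability results of MAP inference and exponentiated determinantal point processes. arXiv:2109.00727.

\bibitem{Par} T. D. Parsons, Pursuit-evasion in a graph. In {\it Theory and Applications of Graphs}, Lecture Notes in Math. 642, Springer, 1978.

\bibitem{RS} B. Rhoades, M. Skandera, Temperley--Lieb immanants. {\it Ann. Comb.} 9 (2005).

\end{thebibliography}

\end{document}
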